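\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\mt}{\widetilde m}

\title{The order of the self--binding transition\\ for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the many--body Schr\"odinger operator for fermions in dimensions two and three with a fixed pair potential of Lennard--Jones type. In the limit of infinitely many particles, the ground state energy per particle $e(g)$ vanishes up to a critical coupling $g_*>0$ and is negative beyond it. Provided $g_*$ is not the threshold of a resonant few--body problem, we prove that $ct/|\log t|\le -e(g_*+t)\le Ct$, so the critical exponent equals one. We also show that the transition is of first order, as predicted by Miller, Nosanow and Parish, unless the $N$--body thresholds approach $g_*$ almost exponentially fast along a subsequence without ever reaching it. No mean--field, dilute or weak coupling limit is taken.
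\end{abstract}

\section{Introduction}

\subsection{Motivation}

\subsubsection{Binding thresholds for finitely many particles}

Two particles in $\R^3$ with a short--range interaction $gv$ bind only when $g$ exceeds a threshold $g_2$. Klaus and Simon \cite{KS} determined how the binding sets in. If the ground state at $g_2$ is square integrable, the energy is linear in $g-g_2$ and the bound state has finite size at the threshold. If there is a zero energy resonance instead, the energy is quadratic and the bound state spreads out as $g\downarrow g_2$. In thermodynamic terms, these are transitions of first and of second order.

For a fixed number $N\ge3$ of particles in $\R^3$, the first alternative holds when no subsystem is bound or critical \cite{Gridnev,BBV1}. See \cite{BBV2} for lower dimensions and \cite{FLS} for atoms and polarons. Ikoma and My\'sliwy \cite{IM} raised the same question for the Hartree functional, which is the mean--field description of a self--bound cloud. They showed that the threshold is positive for $d=2,3$, that the transition is of first order for $d=3$, and that it is of second order for a class of potentials in $d=2$.

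\subsubsection{Binding of matter: Brief description of main results}

Here we ask about the order of the self--binding transition for the full Schr\"odinger operator
\begin{equation}\label{H}
H_N(g)=-\sum_{i=1}^N\Delta_i+g\sum_{i<j}v(x_i-x_j)
\end{equation}
in the limit $N\to\infty$, with $v$ fixed. Let $E_N(g)$ be the ground state energy, $g_N$ the $N$--body threshold, $e(g)=\lim E_N(g)/N$ and $g_*=\lim g_N$. Matter at zero temperature and pressure is a gas for $g<g_*$ and is self--bound for $g>g_*$.

Results for fixed $N$ do not determine the behaviour of $e$ near $g_*$. The function $e$ is the envelope of infinitely many curves $E_N/N$, whose initial slopes may tend to zero. For bosons this is believed to happen. We show that the Pauli principle changes the picture. For fermions, away from few--body resonances, we prove the following.
\begin{enumerate}
\item In both $d=2$ and $d=3$, $e(g)$ vanishes linearly at $g_*$, up to at most one logarithm.
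\item The logarithm is absent if $g_N=g_*$ for some $N$. It is also absent if $g_N-g_*$ is bounded below by any power of $N$, or even by $\exp(-N/\log^2N)$.
\end{enumerate}

\subsubsection{Background}

The coupling $g$ in \eqref{H} is proportional to the mass of the particles, and $g^{-1/2}$ is, up to a constant, the de Boer parameter. Varying $g$ thus means comparing isotopes. Liquid $^3$He is a self--bound Fermi system with no two--body bound state, which corresponds to $g_*<g<g_2$.

On the basis of variational calculations for the Lennard--Jones potential, Miller, Nosanow and Parish \cite{MNP} predicted that the transition at $g_*$ is of second order for bosons and of first order for fermions. The bosonic picture was developed in \cite{Zwerger,SSY}. There $g_*$ is a zero of the scattering length, the liquid becomes infinitely dilute, and one expects $e(g)\sim-(g-g_*)^2$ and $g_N-g_*\sim N^{-1/2}$. For fermions, the usual argument is that the Fermi pressure dominates the interaction in a homogeneous gas of low density. This argument does not account for inhomogeneous or clustered states, and at $g_*$ there are clusters whose energy per particle is arbitrarily small.

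First order transitions in quantum continuum systems have been proved at positive temperature for Kac interactions with Boltzmann statistics \cite{BKMP}, and within BCS theory \cite{LR}. We know of no earlier rigorous determination of the critical exponent of $e$ for \eqref{H}.

\subsection{Main result}

Let $d\in\{2,3\}$ and let $q\ge1$ be the number of spin states. The potential $v:\R^d\to(-\infty,+\infty]$ is even, measurable and bounded below. We use the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item $|x|^dv(x)\to+\infty$ as $x\to0$;
\item there is $s>d+2$ such that $v(x)=O(|x|^{-s})$ as $|x|\to\infty$;
\item $v<0$ on some nonempty open set.
\end{enumerate}
They cover the Lennard--Jones potential $|x|^{-12}-|x|^{-6}$ and hard spheres with an attractive well. For $g>0$, we regard $H_N(g)$ as a quadratic form on the antisymmetric $H^1$ functions on $(\R^d\times\{1,\dots,q\})^N$ with finite potential energy. We set
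\[
E_N(g):=\inf\operatorname{spec}H_N(g),\qquad g_N:=\sup\{g>0: E_N(g)\ge0\},
\]
so that $g_1=\infty$. The existence of the transition is elementary.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)}. Then $e(g):=\lim_{N\to\infty}E_N(g)/N$ exists, is finite and is concave in $g$. The sequence $g_N$ is non--increasing with limit $g_*\in(0,\infty)$. Moreover, $e(g)=0$ for $g\le g_*$ and $e(g)<0$ for $g>g_*$.
\end{theorem}

We say that the transition is of \emph{first order} if $e'(g_*+)<0$. The next assumption excludes the few--body thresholds at which a zero energy resonance may occur.
\begin{enumerate}[label=(A\arabic*),start=4]
\item If $(d,q)\ne(3,1)$, then $g_*<g_2$. If $d=2$ and $q\ge3$, then also $g_*<g_3$.
\end{enumerate}
Our main results are the following two theorems.

\begin{theorem}\label{T2}
Assume {\rm(A1)--(A4)}. There are $c,C>0$ such that, for all small $t>0$,
\[
\frac{c\,t}{|\log t|}\le -e(g_*+t)\le Ct .
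\]
\end{theorem}

\begin{theorem}\label{T3}
Assume {\rm(A1)--(A4)}. The transition is of first order unless
\begin{equation}\label{exc}
g_N>g_*\ \text{ for all }N\qquad\text{and}\qquad\sum_{N\ge2}\frac{|\log(g_N-g_*)|}{N^2}=\infty .
\end{equation}
\end{theorem}

\begin{remark}
For spinless fermions in $\R^3$, (A4) is void, and Theorem \ref{T2} holds for every potential satisfying (A1)--(A3). For $d=3$ and $q\ge2$, (A4) says that some larger cluster binds before the dimer does, as is observed for $^3$He. It excludes the case in which binding starts exactly at infinite scattering length, where dimers have a quadratic onset. Examples are given in Appendix \ref{app}.
\end{remark}

\begin{remark}
Let $T$ denote the kinetic energy and let $g=g_*+t$. Since $H_N(g_*)\ge0$, we have $H_N(g)\ge-(t/g_*)T$. At a first order transition, every state with energy below $Ne(g)/2$ therefore has kinetic energy at least $cN$, uniformly as $t\downarrow0$. By \eqref{stab} below, a fixed fraction of its particles then have a neighbour within a fixed distance. So a condensed phase coexists with the infinitely dilute gas at $g_*$. This is the many--body counterpart of the minimizer at the critical coupling in \cite{IM}. In contrast to Hartree theory, dimensions two and three behave alike.
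\end{remark}

\begin{remark}
The alternative \eqref{exc} forces $0<g_N-g_*<\exp(-N/\log^2N)$ for infinitely many $N$. For a liquid with surface tension one expects $g_N-g_*\sim N^{-1/d}$, and for a molecular gas $g_N=g_*$ eventually. We do not believe that \eqref{exc} occurs, but we have not been able to rule it out, even for the Lennard--Jones potential. The scenario that our estimates leave open is a cluster surrounded by an infinite halo, with a bounded number of fermions at each dyadic distance.
\end{remark}

We close with the ideas of the proofs. The central estimate is
\begin{equation}\label{key}
N\le C\,T[\Psi]\log(1/\lambda)
\end{equation}
for a ground state $\Psi$ with $N$ particles and optimal binding energy per particle $\lambda$. It counts the fermions that can be bound, and so it takes over the role that the Cwikel--Lieb--Rozenblum bound has in \cite{IM}.

The difficulty is that $g_*$ is not known. Nor do we have any quantitative lower bound on $g_n-g_*$ for large $n$. We therefore never estimate the energy of a dense region. We use only that removing particles from $\Psi$ cannot lower the energy $H_N+\lambda N$. For a fixed large $\nu$, the Fermi pressure then shows that a group of $\nu$ particles is unlikely to occur unless a tighter group lies nearby. The main step, in Section \ref{sec4}, iterates this through all length scales with summable errors. As a result each dyadic scale carries at most $CT[\Psi]$ particles, and only $O(\log(1/\lambda))$ scales matter.

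Several tools are classical: Dyson's nearest neighbour argument \cite{Dyson}, local exclusion \cite{DL}, Agmon's weighted identity \cite{Agmon} and localization in Fock space \cite{Lewin}. Lemma \ref{tail} is a ground state analogue of Ruelle's superstability bounds \cite{Ruelle}. When $g_*$ is attained at a finite $N$, we adapt the Hardy inequality method of \cite{BBV1,BBV2} to singular potentials. A logarithm of similar origin appears for impurity models in \cite{BG}.

\section{Preliminaries}

Assumptions (A1)--(A3) are in force from now on. Balls are closed, $\jp{x}=(1+|x|^2)^{1/2}$, and $\tau(t):=\min\{1,t_+\}$. Note that $v_-(x)\le C\jp{x}^{-s}$. For a configuration $X=(x_1,\dots,x_N)$, let $\cN(B)$ be the number of particles in $B$. For $A\subset\{1,\dots,N\}$, let $W_A$ be the sum of $v(x_i-x_j)$ over the pairs with at least one index in $A$, and let $W$ be the sum over all pairs. Integrals over $X$ include the spin sums, and
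\[
T[\Phi]:=\sum_i\int|\nabla_i\Phi|^2,\qquad T_B[\Phi]:=\sum_i\int\one_B(x_i)|\nabla_i\Phi|^2 .
\]
Constants $c,C$ depend only on $d,q,v$. Further dependence is shown by a subscript.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N\ge2$ and $\delta_i:=\min_{j\ne i}|x_i-x_j|$. The points $x_j$ with $\delta_j\ge\delta_i$ are $\delta_i$--separated, so
\[
\sum_{j\ne i:\ \delta_j\ge\delta_i}v_-(x_i-x_j)\le C\delta_i^{-d}\jp{\delta_i}^{d-s}.
\]
Every pair occurs in at least one of these sums. Hence
\begin{equation}\label{stab}
W\ge\sum_iu(\delta_i),\qquad u(r):=\tfrac12\min\Big\{r^{-d-1},\inf_{0<|x|\le r}v_+(x)\Big\}-Cr^{-d}\jp{r}^{d-s}.
\end{equation}
By (A1), $r^du(r)\to\infty$ as $r\to0$. Thus $u\ge-C\jp{r}^{-s}$, and $E_N(g)\ge-CgN$.

Choose $0<a<b$ such that $u\ge0$ on $(0,b]$ and $\int_a^bu\,r^{d-1}dr\ge2\int_0^\infty u_-r^{d-1}dr$. For $b\le r\le R$ and $\phi\in H^1_{\rm loc}$,
\[
|\phi(r)|^2\le2\min_{[a,b]}|\phi|^2+Cr\int_0^R|\phi'(t)|^2t^{d-1}dt .
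\]
It follows that $\int_0^Ru|\phi|^2r^{d-1}dr\ge-C\int_0^R|\phi'|^2r^{d-1}dr$ for every $R$. We apply this in the variable $x_i$, along the rays of the Voronoi cells of the other particles, and sum over $i$. This gives $W\ge-CT$, and so $\inf_Ng_N>0$.

By (A3), $g_2<\infty$. Moving compactly supported trial states far apart shows that $E_{N+M}\le E_N+E_M$. Since $E_1=0$, both $E_N$ and $g_N$ are non--increasing in $N$, and $e=\inf_NE_N/N$. In particular $e$ is concave, and it is negative precisely for $g>g_*$.
\end{proof}

The identity $H_N(g)=(g/g')H_N(g')+(1-g/g')T$ has two consequences. First,
\begin{equation}\label{sub}
H_m(g)\ge(1-g/g_n)\,T\qquad\text{for } m\le n,\ g<g_n .
\end{equation}
Second, if $\Psi$ is a normalized $N$--particle state with energy $-\lambda N\le0$ at coupling $g$, then
\begin{equation}\label{slope}
-e(g')\ge\lambda+\frac{g'-g}{g}\,\frac{T[\Psi]}N\qquad\text{for } g'>g .
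\end{equation}

We need three standard inequalities, whose constants depend only on $d$ and $q$. Let $\Phi$ be an antisymmetric $m$--particle function in $H^1$, and let $B$ be a ball of radius $r$. The local exclusion principle \cite{DL}, which follows from the Neumann spectral gap of $B$, states that
\begin{equation}\label{excl}
T_B[\Phi]\ge cr^{-2}\int(\cN(B)-q)_+|\Phi|^2 .
\end{equation}
If $\Phi$ is supported in $B^m$, the Li--Yau bound \cite{LY} on sums of Dirichlet eigenvalues gives
\begin{equation}\label{liyau}
T[\Phi]\ge c\,m^{1+2/d}r^{-2}\|\Phi\|^2 .
\end{equation}
Finally, let $\kappa(t):=1/(t(1-\log t))$ for $0<t<1$, and $\kappa(t):=0$ for $t\ge1$. If $\Omega$ is $\R^d$ or a ball of radius $4r$, then for all $z\in\R^d$ and $\phi\in H^1(\Omega)$,
\begin{equation}\label{hardy}
\int_\Omega\kappa(|x-z|/r)^2|\phi|^2dx\le C\int_\Omega\big(r^2|\nabla\phi|^2+|\phi|^2\big)dx .
\end{equation}
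This follows by scaling and extension from Hardy's inequality for $d=3$, and from its logarithmic version for $d=2$.

The function $\kappa$ is non--increasing, unbounded and not integrable at $0$. Hence, for each $\e\in(0,1)$, there is a Lipschitz function $j_\e:[0,\infty)\to[0,1]$ with
\begin{equation}\label{jeps}
j_\e=0\ \text{ near }0,\qquad|j_\e'|\le\e\kappa,\qquad1-j_\e^2\le\e^2\kappa^2 .
\end{equation}
Indeed, choose $t_1$ with $\kappa(t_1)\ge1/\e$. Put $j_\e(t)=(1-\e\int_t^{t_1}\kappa)_+$ for $t<t_1$, and $j_\e(t)=1$ otherwise.

We now define the states to be studied. Fix $g\in(g_*,2g_*]$, an open cube $\Lambda$ and an integer $\bar N$. Let $E_m^\Lambda(g)$ be the ground state energy in $\Lambda$ with Dirichlet conditions, and suppose that
\[
\lambda:=\max_{1\le m\le\bar N}\big(-E_m^\Lambda(g)/m\big)>0 .
\]
Let $N$ attain the maximum, and let $\Psi$ be a normalized $N$--particle ground state in $\Lambda$, extended by zero. It exists by Rellich's theorem and Fatou's lemma. We call $\Psi$ an \emph{optimal droplet}. Note that $\lambda\le-e(g)$, and that $\lambda\to-e(g)$ as $\Lambda\uparrow\R^d$ and $\bar N\to\infty$. Note also that $g<g_n$ implies $N>n$.

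We write $\E$ and $\Pb$ for expectation and probability with respect to $|\Psi|^2$. A function of $X\in\Lambda^N$ is \emph{admissible} if it is real, Lipschitz and symmetric.

\begin{lemma}\label{removal}
Let $\Psi$ be an optimal droplet and $A\subset\{1,\dots,N\}$. Let $F$ be a real Lipschitz function on $\Lambda^N$ which is symmetric in the variables $x_j$, $j\notin A$. Then
\[
\sum_{i\in A}\|\nabla_i(F\Psi)\|^2+\E\big[F^2(gW_A+\lambda|A|)\big]\le\E|\nabla F|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the form of $H_N(g)+\lambda N$ on all $H^1_0$ functions with finite potential energy, antisymmetric or not. It is invariant under permutations. Therefore $\mathfrak q(\Phi,\Psi)=0$ for every $\Phi$ in this space. The choice $\Phi=F^2\Psi$ gives $\mathfrak q(F\Psi,F\Psi)=\E|\nabla F|^2$.

The terms of $\mathfrak q$ which involve only particles outside $A$ make up $H_m(g)+\lambda m$ with $m=N-|A|$. Since $F\Psi$ is antisymmetric in these particles, their contribution is nonnegative by the definition of $\lambda$.
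\end{proof}

We will often sum this inequality over $A$. For Lipschitz functions with $\chi^2+\eta^2=1$ on $\R^d$, put $P_A:=\prod_{i\in A}\chi(x_i)\prod_{j\notin A}\eta(x_j)$. Then
\begin{equation}\label{PA}
\sum_AP_A^2=1,\qquad\sum_A|\nabla(fP_A)|^2=|\nabla f|^2+f^2\sum_i\big(|\nabla\chi|^2+|\nabla\eta|^2\big)(x_i).
\end{equation}

\section{Local estimates for optimal droplets}

In this section $\Psi$ is an optimal droplet, $y\in\R^d$ and $r\ge1$. We set
\[
D_r(f):=\E\big[|\nabla f|^2+r^{-2}f^2\big],\qquad U_{y,r}:=\sum_j(r+|x_j-y|)^{-s}.
\]
The first lemma controls the tail of the interaction.

\begin{lemma}\label{tail}
Every admissible $f$ satisfies $\E[f^2U_{y,r}]\le Cr^{d+2-s}D_r(f)$.
\end{lemma}

\begin{proof}
Fix $z\in\R^d$, and let $h(x)=\frac12\jp{x-z}^{-s}$ and $h_i=h(x_i)$. Apply Lemma \ref{removal} to $fP_A$ with $\chi=\sqrt h$ and $\eta=\sqrt{1-h}$. Summing over $A$ and dropping nonnegative terms, we get
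\[
g\,\E\Big[f^2\sum_{i<j}(h_i+h_j-h_ih_j)v(x_i-x_j)\Big]\le\E|\nabla f|^2+C\,\E\Big[f^2\sum_ih_i\Big].
\]
The sum on the left is at least $\sum_ih_i\sum_{j\ne i}(\frac12v_+-v_-)(x_i-x_j)$.

Divide $\R^d$ into cubes $Q$ of side $b\le1$. Let $n_Q$ be their occupation numbers and $h_Q$ the values of $h$ at their centres. By (A1), two particles in the same cube have $v_+\ge K_b$, where $b^dK_b\to\infty$ as $b\to0$. For the negative part we use $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$ and $h*\jp{\cdot}^{-s}\le Ch$. The sum is then at least
\[
\sum_Qh_Q\big(cK_b\,n_Q(n_Q-1)-Cb^{-d}n_Q^2\big)\ge\sum_Qh_Q(n_Q^2-C_b\,n_Q),
\]
once $b$ is fixed small enough. As $g_*n^2-Cn\ge n-C'$ and $\sum_Qh_Q\le C$, we obtain
\[
\E\Big[f^2\sum_j\jp{x_j-z}^{-s}\Big]\le C\,\E[f^2+|\nabla f|^2]\le Cr^2D_r(f).
\]
To conclude, multiply by $(r+|z-y|)^{-s}$ and integrate over $z$.
\end{proof}

Next we bound the kinetic energy in a ball that contains few particles.

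\begin{lemma}\label{crude}
Let $n\ge1$ and $g<g_n$. Let $f$ be admissible and vanish whenever $\cN(B(y,5r))>n$. Then
\[
(1-g/g_n)\,T_{B(y,4r)}[f\Psi]+\lambda\,\E\big[f^2\cN(B(y,4r))\big]\le Cn^{s+1}D_r(f).
\]
\end{lemma}

\begin{proof}
We cut along a sphere that avoids all particles. Let $b=r/(16n)$. For $a\in[4r,9r/2]$ put
\[
\zeta_a:=\tau\Big(b^{-1}\min_j\big||x_j-y|-a\big|-1\Big),\qquad F_A:=f\zeta_a\one\big\{A=\{j:|x_j-y|<a\}\big\}.
\]
Each $F_A$ is Lipschitz, and it is symmetric both in the variables in $A$ and in those outside $A$. It vanishes if $|A|>n$. Moreover, $\sum_A|\nabla F_A|^2\le2|\nabla f|^2+2b^{-2}f^2$.

Where $F_A\ne0$, we have $|x_i-x_j|\ge(r+|x_j-y|)/(96n)$ for $i\in A$ and $j\notin A$. These pairs therefore contribute at least $-Cn^{s+1}U_{y,r}$ to $W_A$. For the pairs inside $A$ we use \eqref{sub}. Lemmas \ref{removal} and \ref{tail} give
\[
\sum_A\Big((1-g/g_n)\sum_{i\in A}\|\nabla_i(F_A\Psi)\|^2+\lambda|A|\,\E F_A^2\Big)\le Cn^{s+1}D_r(f).
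\]
On the left, restrict all integrals to $\{\zeta_a=1\}$. There $\nabla\zeta_a=0$ almost everywhere, and the relevant set $A$ contains every particle in $B(y,4r)$. If $f(X)\ne0$, the radii $a$ with $\zeta_a(X)\ne1$ have measure at most $4bn=r/4$, which is half of the interval. Since $\nabla(f\Psi)=0$ almost everywhere on $\{f=0\}$, averaging over $a$ proves the lemma.
\end{proof}

At large scales the interaction can be removed altogether, which recovers the Fermi pressure. It is essential that the constant below does not depend on $n$.

\begin{proposition}\label{pressure}
There is $C_1$, depending only on $d$ and $q$, with the following property. If $g_n>g_*$, there is $r_n\ge1$ such that, for $g\le(g_*+g_n)/2$, $r\ge r_n$ and $f$ as in Lemma \ref{crude},
\[
\E\big[f^2\cN(B(y,r))^{1+2/d}\big]\le C_1\,\E\big[nf^2+r^2|\nabla f|^2\big].
\]
\end{proposition}

\begin{proof}
Define the admissible function
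\[
\omega:=r^{-1}\min_{i\ne j}\big(|x_i-x_j|+(|x_i-y|-2r)_+\big),\qquad|\nabla\omega|\le3/r .
\]
If $\omega<1$, a minimizing pair lies in $B(y,3r)$ and has $|x_i-x_j|\le r\omega$. Thus $\kappa(\omega)^2$ is at most the sum of $\kappa(|x_i-x_j|/r)^2$ over the pairs in $B(y,4r)$. By \eqref{hardy} in the variable $x_i$, followed by Lemma \ref{crude},
\[
\E[f^2\kappa(\omega)^2]\le Cnr^2T_{B(y,4r)}[f\Psi]+Cn^2\E f^2\le C_nr^2D_r(f).
\]
By \eqref{jeps}, we can fix $\e=\e(n)$ so that $J:=j_\e(\omega)$ satisfies
\begin{equation}\label{J}
\E\big[f^2\big(r^2|\nabla J|^2+1-J^2\big)\big]\le n^{-2}r^2D_r(f).
\end{equation}

Let $\chi$ and $\eta$ be the cosine and the sine of $\frac\pi2\tau(|x-y|/r-1)$, and apply Lemma \ref{removal} to $F_A=fJP_A$. Where $F_A\ne0$, the set $A$ contains all particles in $B(y,r)$, and all particles of $A$ lie in $B(y,2r)$. Because of the factor $J$, each particle of $A$ is at distance at least $c_nr$ from every other particle. Hence $W_A\ge-C_nU_{y,r}$ there.

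We use \eqref{liyau} in the variables of $A$ and sum over $A$. By \eqref{PA} and Lemma \ref{tail},
\[
cr^{-2}\E\big[f^2J^2\cN(B(y,r))^{1+2/d}\big]\le\E|\nabla(fJ)|^2+3nr^{-2}\E f^2+C_nr^{d+2-s}D_r(f),
\]
where $c$ depends only on $d$ and $q$. Since $s>d+2$, we can choose $r_n$ with $C_nr_n^{d+2-s}\le1$. Finally, \eqref{J} removes $J$ from both sides, because $\cN(B(y,r))^{1+2/d}\le n^2$ where $f\ne0$.
\end{proof}

\section{Counting clusters at all scales}\label{sec4}

In this section we assume that $g_n>g_*$ for all $n$. Let $\rho_j(y)$ be the distance from $y\in\R^d$ to the $j$--th nearest particle. It is symmetric in the particles and $1$--Lipschitz both in $y$ and in $X$. For an integer $\nu>q$, to be chosen, put
\[
\rho:=\rho_\nu,\qquad S_a:=\{y\in\R^d:\rho(y)\le a\}.
\]
The letters $r,R,L$ denote integer powers of $2$ in this section. Define
\[
m(R):=R^{-d}\,\E|S_R|,\qquad M(a,R):=R^{-d}\int_{\R^d}\Pb\big(S_a\cap B(z,24R)\ne\emptyset\big)\,dz .
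\]
Roughly, $m(R)$ counts the cells of size $R$ that contain $\nu$ particles, and $M(a,R)$ counts those that contain $\nu$ particles within a ball of radius $a$. We also set
\[
m_*:=\sup_Rm(R),\qquad\mt(R):=\sum_{j\in\mathbb Z}2^{-|j|/4}m(2^jR).
\]
Since $|S_R|\le CNR^d$, the number $m_*$ is finite. Note that $\sum_j2^{-|j|/4}<12$. The aim of this section is the following estimate.

\begin{proposition}\label{cover}
There are $\nu>q$, $\bar g>g_*$ and constants $R_0,C$ such that every optimal droplet with $g\le\bar g$ satisfies
\[
m(R)\le M(\ell,R)+\tfrac1{48}\mt(R)+C\ell^{-1/4}m_*
\]
for all $R\ge R_0$ and all real $\ell\ge R_0$.
\end{proposition}

Put $n=81^d\nu$ and $\theta=\nu^{-2/d}$, and assume $g\le\bar g:=\min\{2g_*,(g_*+g_n)/2\}$. In the next three lemmas and their proofs, \emph{constants without a subscript depend only on $d$ and $q$}. The set
\[
G_r:=\{y:\ \rho(y)\le r\ \text{ and }\ \rho\ge r/4\text{ on }B(y,5r)\}
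\]
marks the clusters of size about $r$ with no much tighter cluster nearby. Such clusters are unlikely.

\begin{lemma}\label{rare}
For $r\ge r_n$, $y\in\R^d$ and admissible $w$,
\[
\E\big[w^2\one\{y\in G_r\}\big]\le C\theta\,\E\big[(w^2+r^2|\nabla w|^2)\one\{r/8\le\rho(y)\le2r\}\big].
\]
\end{lemma}

\begin{proof}
Let $\alpha:=\tau(2-\rho(y)/r)\,\tau(8r^{-1}\min_{B(y,5r)}\rho-1)$, so that $|\nabla\alpha|\le9/r$. If $y\in G_r$, then $\alpha=1$ and $\cN(B(y,r))\ge\nu$.

If $\alpha\ne0$, then $r/8<\rho(y)<2r$, and each ball of radius $r/8$ centred in $B(y,5r)$ contains fewer than $\nu$ particles. Since $81^d$ such balls cover $B(y,5r)$, we have $\cN(B(y,5r))\le n$. Apply Proposition \ref{pressure} to $f=w\alpha$ and divide by $\nu^{1+2/d}$.
\end{proof}

The choice $w=1$ lets us descend through a bounded number of scales.

\begin{lemma}\label{short}
If $0<\e<1$ and $\e R\ge r_n$, then $m(R)\le M(\e R,R)+C\theta\e^{-1/4}\mt(R)$.
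\end{lemma}

\begin{proof}
Let $z\in S_R$. Starting from $(y,r)=(z,2R)$, we construct pairs with $\rho(y)\le r/2$ as follows.
\begin{itemize}
\item If $r\le2\e R$, stop. In this case $y\in S_{\e R}$.
\item Otherwise, if $\rho\ge r/4$ on $B(y,6r)$, stop. In this case $B(y,r/2)\subset G_r$.
\item Otherwise, pick $y'\in B(y,6r)$ with $\rho(y')<r/4$ and continue with $(y',r/2)$.
\end{itemize}
The total displacement is at most $24R$. So either $S_{\e R}$ meets $B(z,24R)$, or $|G_r\cap B(z,25R)|\ge cr^d$ for some $r\in(2\e R,2R]$. For a given $r$, the points $z$ of the second kind have measure at most $C(R/r)^d|G_r|$, by Fubini's theorem. Lemma \ref{rare} with $w=1$ gives $r^{-d}\E|G_r|\le C\theta\,m(2r)$. It remains to sum over $r$.
\end{proof}

Repeating this argument would lose a fixed factor at each repetition. To reach smaller scales with summable errors, we use Lemma \ref{rare} with a weight that selects the tightest clusters in $B(z,24R)$.

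\begin{lemma}\label{long}
There are $c_0\in(0,1)$ and $\nu_0$, depending only on $d$ and $q$, such that the following holds. If $\nu\ge\nu_0$, $0<\e\le c_0$, and $R$ and $\ell$ are large in terms of $r_n$, then
\[
M(\e R,R)\le M(\ell,R)+C\e^{1/4}\mt(R)+Cr_n^{1/2}\ell^{-1/4}m_* .
\]
\end{lemma}

\begin{proof}
Write $B_z=B(z,24R)$ and $\mt=\mt(R)$. For a function $Y$ of $z$ and $X$, put $\Av[Y]:=R^{-d}\int\E Y\,dz$. Define
\[
Z_j:=\int_{B_z}\rho(y)^{-j-d}dy,\qquad\varphi:=Z_{10}^{-1/10}.
\]
The length $\varphi$ is a smoothed version of $\min_{B_z}\rho$.

\emph{Step 1: a priori bounds.} If $y\in B_z$ and $\rho(y)\le a\le2R$, then $\rho\le2a$ on $B(y,a)$, and so $Z_{10}\ge ca^{-10}$. Hence there is $c_0\in(0,1)$ with
\begin{equation}\label{minrho}
\min_{B_z}\rho\ge c_0\min\{\varphi,2R\}.
\end{equation}
By Fubini's theorem, for $j\in\{8,10,12\}$ and $a>0$,
\begin{equation}\label{mom0}
\Av\Big[\int_{B_z}\rho^{-j-d}\one\{\rho\ge a\}\,dy\Big]\le C\sum_{r\ge a}r^{-j}m(r).
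\end{equation}
We have both $m(r)\le m_*$ and $m(r)\le\max\{r/R,R/r\}^{1/4}\mt$. Consequently, for $L\le2R$,
\begin{equation}\label{mom}
L^j\Av\big[Z_j\one\{\varphi\ge L\}\big]\le C\min\big\{m_*,(R/L)^{1/4}\mt\big\}.
\end{equation}

\emph{Step 2: the sets $G_r$ control $Z_{12}$.} Let $L\le R$ and suppose that $\varphi\ge L$. Put
\[
\sigma_r:=|S_r\cap B_z|,\qquad b_r:=\big|S_{r/2}\cap B(z,24R+6r)\setminus B_z\big| .
\]
If $y\in S_r\setminus G_r$, then $S_{r/2}\cap B(y,6r)$ contains a ball of radius $r/4$. Integrating over such $y\in B_z$ gives
\[
\sigma_r\le|G_r\cap B_z|+24^d(\sigma_{r/2}+b_r).
\]
By \eqref{minrho}, all these quantities vanish for $r<c_0L/7$. Multiply by $r^{-12-d}$ and sum over $r$. The terms $\sigma_{r/2}$ can be absorbed, since $24^d2^{-12-d}<1/2$. We obtain
\begin{equation}\label{Z12}
Z_{12}\le C\sum_rr^{-12-d}\sigma_r\le C\sum_{r\ge c_0L/7}r^{-12-d}\big(|G_r\cap B_z|+b_r\big).
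\end{equation}
The boundary terms are small on average over $z$. Indeed, Fubini's theorem gives $\Av[b_r]\le Cr^dm(r/2)\big(r/R+(r/R)^3\big)$, and therefore
\begin{equation}\label{bdry}
L^{12}\sum_{r\ge c_0L/7}r^{-12-d}\Av[b_r]\le C(L/R)^{3/4}\mt .
\end{equation}

\emph{Step 3: a three--term recursion.} Let $L_0$ be the smallest power of $2$ with $c_0L_0/7\ge r_n$. For $L_0\le L\le R$, put
\[
w:=\tau(2\varphi/L-1)\,\tau\big(2-\varphi/(2L)\big).
\]
Then $w=1$ if $L\le\varphi\le2L$, and $w=0$ unless $L/2<\varphi<4L$. Where $w\ne0$, \eqref{minrho} gives $\rho\ge c_0L/2$ on $B_z$, and $|\nabla w|\le CZ_{11}/Z_{10}\le C/L$. So $w$ is admissible. By the Cauchy--Schwarz inequality, $|\nabla w|^2Z_{10}\le CZ_{12}$.

Multiply the inequality of Lemma \ref{rare} by $r^{-12-d}$, integrate over $y\in B_z$ and sum over $r\ge c_0L/7$. This yields
\begin{align*}
\E\Big[w^2\sum_{r\ge c_0L/7}r^{-12-d}|G_r\cap B_z|\Big]&\le C\theta\,\E\big[w^2Z_{12}+|\nabla w|^2Z_{10}\big]\\
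&\le C\theta\,\E\big[Z_{12}\one\{L/2\le\varphi<4L\}\big].
\end{align*}
Let $Y_L:=L^{12}\Av[Z_{12}\one\{L\le\varphi<2L\}]$. Together with \eqref{Z12} and \eqref{bdry}, we have shown that
\begin{equation}\label{rec}
Y_L\le C\theta\,(Y_{L/2}+Y_L+Y_{2L})+C(L/R)^{3/4}\mt\qquad\text{for }L_0\le L\le R .
\end{equation}

We compare $Y_L$ with $k_L:=(L_0/L)m_*+(L/R)^{3/4}\mt$, which satisfies $k_{L/2},k_{2L}\le2k_L$. By \eqref{mom}, $Y_L\le Ck_L$ at the endpoints $L=L_0/2$ and $L=2R$. Hence $\mu:=\max_{L_0/2\le L\le2R}Y_L/k_L$ obeys $\mu\le C\theta\mu+C$. Choose $\nu_0$ so that $C\theta\le1/2$. Then $Y_L\le Ck_L$ in this range.

\emph{Step 4: conclusion.} If $\varphi<2L$, then $1\le(2L)^{10}Z_{10}\le(2L)^{10}(Z_{12}Z_8)^{1/2}$. By the Cauchy--Schwarz inequality, Step 3 and \eqref{mom} with $j=8$,
\[
\Av\big[\one\{L\le\varphi<2L\}\big]\le C(L_0/L)^{1/2}m_*+C(L/R)^{1/4}\mt\qquad\text{for }L_0\le L\le R .
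\]
Let $\ell\ge4L_0^2$. Summing two geometric series, we find
\[
\Av\big[\one\{\ell^{1/2}\le\varphi\le\e R/c_0\}\big]\le CL_0^{1/2}\ell^{-1/4}m_*+C\e^{1/4}\mt .
\]
If $\varphi<\ell^{1/2}$, then $1\le\ell^5Z_{10}$. So \eqref{mom0} gives
\[
\Av\big[\one\{\varphi<\ell^{1/2},\ S_\ell\cap B_z=\emptyset\}\big]\le C\ell^{-5}m_* .
\]
Finally, if $S_{\e R}$ meets $B_z$, then $\varphi\le\e R/c_0$ by \eqref{minrho}. The last two bounds thus prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Combine Lemmas \ref{short} and \ref{long}. The coefficient of $\mt(R)$ is $C\e^{1/4}+C\theta\e^{-1/4}$, where $C$ depends only on $d$ and $q$. We choose first $\e$ and then $\nu$ so that it is at most $1/48$. After that we choose $R_0$ large.
\end{proof}

\section{Proof of Theorem \ref{T2}}

The upper bound in Theorem \ref{T2} follows from the concavity of $e$. For the lower bound we distinguish two cases.

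\subsection{The threshold is attained by a finite cluster}

\begin{proposition}\label{finite}
Assume {\rm(A4)} and that $g_N=g_*$ for some $N$. Then the transition is of first order.
\end{proposition}

\begin{proof}
Let $N$ be minimal. In this proof, constants may depend on $N$. Let $\bar x$ be the centre of mass and $\xi:=(\sum_i|x_i-\bar x|^2)^{1/2}$. This is the radial variable in the space of relative coordinates, which has dimension $p=d(N-1)$. We claim that every antisymmetric $\Phi\in H^1$ satisfies
\begin{equation}\label{94}
T[\Phi]\ge\frac94\int\xi^{-2}|\Phi|^2 .
\end{equation}
For $p\ge5$ this is Hardy's inequality. If $p\le4$, then (A4) forces $p\ge3$ and $N>q$. The spherical mean of $\Phi$ at fixed $\bar x$ and $\xi$ is then an antisymmetric function of $N$ spins, so it vanishes. This raises the Hardy constant to $(p-2)^2/4+p-1=p^2/4\ge9/4$.

Let $g_*<g\le\min\{2g_*,(g_*+g_{N-1})/2\}$. Take $\bar N=N$ and $\Lambda$ large, so that the optimal droplet $\Psi$ has $N$ particles. For $R\ge1$ put $f:=(\xi-R)_+$. The constants below do not depend on $g$, $\Lambda$ or $R$.

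For a nonempty proper subset $A$, let $\delta_A:=\min_{i\in A,\,j\notin A}|x_i-x_j|$. There is $c_1>0$ such that $\max_A\delta_A\ge2c_1\xi$ for every $X$. Put $\zeta_A:=\tau(\delta_A/(c_1\xi)-1)$, so that $|\nabla(f\zeta_A)|\le C$. Where $f\zeta_A\ne0$, the interaction between $A$ and its complement is at least $-C\xi^{-s}$, and $f^2\xi^{-s}\le1$. We apply Lemma \ref{removal} and \eqref{sub} to $A$ and to its complement, and obtain $T[f\zeta_A\Psi]\le C$. At each point with $\xi>0$ some $\zeta_A$ equals $1$. Hence $T[f\Psi]\le C$.

Let $\omega:=\xi^{-1}\min_{i\ne j}|x_i-x_j|$. Localize $f\Psi$ to the dyadic shells $r/2<\xi\le r$ by cutoffs with bounded overlap, and use \eqref{hardy} with $\Omega=\R^d$ for each pair. Summing over $r$ gives
\[
\E\big[f^2\xi^{-2}\kappa(\omega)^2\big]\le C\big(T[f\Psi]+\E[f^2\xi^{-2}]\big)\le C .
\]
Since $|\nabla\omega|\le C/\xi$, the function $J=j_\e(\omega)$ satisfies $\E[f^2(|\nabla J|^2+(1-J^2)\xi^{-2})]\le C\e^2$. Where $J\ne0$ we have $W\ge-C_\e\xi^{-s}$. Now apply Lemma \ref{removal} with $F=fJ$ and $A=\{1,\dots,N\}$. By \eqref{94} and $|\nabla f|\le1$,
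\[
\tfrac94\,\E\big[(1-R/\xi)_+^2\big]\le1+C\e+C_\e R^{2-s}.
\]
Fix $\e$ and then $R$ so that the right side is at most $9/8$. Then $\Pb(\xi\ge10R)\le2/3$, and \eqref{94} gives $T[\Psi]\ge c$. Letting $g\downarrow g_*$ in \eqref{slope} completes the proof.
\end{proof}

\subsection{The threshold is not attained}

We now assume that $g_n>g_*$ for all $n$. We fix $\nu$ and $\bar g$ as in Proposition \ref{cover}, and we decrease $\bar g$ so that $-e(\bar g)\le1/2$. Let $\Psi$ be an optimal droplet with $g\le\bar g$.

\begin{lemma}\label{mstar}
We have $m_*\le CT[\Psi]$.
\end{lemma}

\begin{proof}
Let $\ell\le R$. If $S_\ell$ meets $B(z,24R)$, then $\cN(B(y,2\ell))>q$ for all $y$ in some ball of radius $\ell$ inside $B(z,25R)$. Integrating \eqref{excl} over $y\in B(z,25R)$ shows that, for antisymmetric $\Phi$,
\begin{equation}\label{core}
\int\one\{S_\ell\cap B(z,24R)\ne\emptyset\}|\Phi|^2\le C\ell^2\,T_{B(z,27R)}[\Phi].
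\end{equation}
Hence $M(\ell,R)\le C\ell^2T[\Psi]$. In particular, $m(R)\le M(R,R)\le CR^2T[\Psi]$.

Fix $\ell\ge R_0$ so large that the last term in Proposition \ref{cover} is at most $m_*/4$. Since $\mt(R)\le12m_*$, we get $m(R)\le CT[\Psi]+m_*/2$ for $R\ge\ell$. The same bound holds for $R<\ell$ by the previous paragraph. As $m_*$ is finite, the claim follows.
\end{proof}

\begin{lemma}\label{count}
There is a power of two $R_\lambda\le C\lambda^{-1/2}$ such that, for every power of two $R_1\ge1$,
\[
N\le CR_1^2\,T[\Psi]+C\sum_{R_1\le R\le R_\lambda}m(R),
\]
where the sum runs over powers of two.
\end{lemma}

\begin{proof}
We sort the particles by the size of $\rho(x_i)$, starting with the large values. Let $n\ge1$ satisfy $g<g_n$, and let $r\ge1$. Put
\[
f_z:=\tau\big(\rho_{n+1}(z)/r-5\big)\,\tau\big(5-\rho_1(z)/r\big).
\]
Lemma \ref{crude} applies to $f_z$ with $y=z$, and $D_r(f_z)\le5r^{-2}\,\Pb(\rho_1(z)\le5r)$. Integrating over $z$, we obtain
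\begin{equation}\label{sparse}
\int\Big((1-g/g_n)\,T_{B(z,4r)}[f_z\Psi]+\lambda\,\E\big[f_z^2\cN(B(z,4r))\big]\Big)dz\le Cn^{s+1}r^{d-2}N .
\end{equation}
Take $n=\nu$. If $\rho(x_i)\ge7r$, then $f_z=1$ for all $z\in B(x_i,r)$. So the expected number of such particles is at most $CN/(\lambda r^2)$. We can therefore choose $R_\lambda\le C\lambda^{-1/2}$ with
\[
\E\,\#\{i:\rho(x_i)>R_\lambda/2\}\le N/2 .
\]

Next consider the particles with $R/4<\rho(x_i)\le R/2$. The balls $B(x_i,R/8)$ lie in $S_R$. No point belongs to $\nu$ of them, because $B(x_i,R/4)$ contains fewer than $\nu$ particles. The expected number of these particles is thus at most $C\nu\,m(R)$.

Finally, suppose $\rho(x_i)\le R_1$ and $y\in B(x_i,R_1)$. Then $B(y,2R_1)$ contains more than $q$ particles, among them $x_i$. Hence
\[
\#\{i:\rho(x_i)\le R_1\}\le CR_1^{-d}\int\big(\cN(B(y,2R_1))-q\big)_+dy .
\]
By \eqref{excl}, the expectation of the right side is at most $CR_1^2T[\Psi]$.
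\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{finite}, we may assume that $g_n>g_*$ for all $n$. Lemmas \ref{mstar} and \ref{count} with $R_1=1$ give \eqref{key}. Insert this into \eqref{slope}, and let $\Lambda\uparrow\R^d$ and $\bar N\to\infty$. The convex function $\beta(t):=-e(g_*+t)$ then satisfies
\[
\beta'(t+)\log(1/\beta(t))\ge c\qquad\text{for }0<t\le\bar g-g_* .
\]
Since $\beta(0)=0$, integration gives $\beta(t)\big(1+\log(1/\beta(t))\big)\ge ct$. This first implies $\beta(t)\ge ct^2$. Hence $\log(1/\beta(t))\le C|\log t|$ for small $t$, and so $\beta(t)\ge ct/|\log t|$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

By Proposition \ref{finite}, we may assume that $g_n>g_*$ for all $n$ and that the series in \eqref{exc} converges. We keep the setting of the previous subsection. The idea is that a cell of size $R$ containing a tight cluster must now contain many particles, so that there are few such cells.

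For $k\ge1$, let $n_k$ be the largest integer $n\le k^2$ with $g_n-g_*\ge2^{-k/2}$. It exists because $g_1=\infty$.

\begin{lemma}\label{nk}
We have $\sum_k1/n_k<\infty$.
\end{lemma}

\begin{proof}
If $n_k\le n$, then $k<\sqrt{n+1}$ or $k<2|\log_2(g_{n+1}-g_*)|$. Since $1/n_k=\sum_{n\ge n_k}\frac1{n(n+1)}$, we get
\[
\sum_k\frac1{n_k}\le\sum_{n\ge1}\frac{\sqrt{n+1}+2|\log_2(g_{n+1}-g_*)|}{n(n+1)}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{Mk}
Let $t=g-g_*$ be sufficiently small, and let $\lambda\ge-e(g)/2$. Then, for $2\le R=2^k\le R_\lambda$,
\[
M(\sqrt R,R)\le CN\big(1/n_k+k^{2s+2}\,2^{-k/2}\big).
\]
\end{lemma}

\begin{proof}
Theorem \ref{T2} gives $\lambda\ge ct^2$. Hence $2^{-k/2}\ge c\lambda^{1/4}\ge2t$ for small $t$. With $n=n_k$, it follows that $1-g/g_n\ge c\,2^{-k/2}$.

Let $r=7R$ and let $f_z$ be as in \eqref{sparse}. If $S_{\sqrt R}$ meets $B(z,24R)$, then $\rho_1(z)\le4r$. So either $\cN(B(z,6r))>n$ or $f_z=1$. By \eqref{core} with $\Phi=f_z\Psi$,
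\[
\Pb\big(S_{\sqrt R}\cap B(z,24R)\ne\emptyset\big)\le n^{-1}\E\,\cN(B(z,6r))+CR\,T_{B(z,4r)}[f_z\Psi].
\]
Integrating over $z$ and using \eqref{sparse}, we find
\[
M(\sqrt R,R)\le\frac{CN}n+\frac{CNn^{s+1}}{R\,(1-g/g_n)} .
\]
Since $n\le k^2$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Psi$ be an optimal droplet as in Lemma \ref{Mk}. Let $R_1=2^{k_1}\ge\max\{2,R_0^2\}$, and let $I$ be the set of powers of two in $[R_1,R_\lambda]$. Multiplication by $2^j$ moves at most $|j|$ elements of $I$ out of $I$. Therefore
\[
\sum_{R\in I}\mt(R)\le12\sum_{R\in I}m(R)+Cm_* .
\]
We sum Proposition \ref{cover} over $R\in I$, with $\ell=\sqrt R$, and use Lemma \ref{mstar}. This gives
\[
\sum_{R\in I}m(R)\le2\sum_{R\in I}M(\sqrt R,R)+CT[\Psi].
\]
By Lemmas \ref{count} and \ref{Mk},
\[
N\le CR_1^2\,T[\Psi]+CN\sum_{k\ge k_1}\big(1/n_k+k^{2s+2}\,2^{-k/2}\big).
\]
By Lemma \ref{nk}, we can fix $k_1$, independently of $g$ and $\Psi$, so that the last term is at most $N/2$. Thus $T[\Psi]\ge cN$. Letting $g\downarrow g_*$ in \eqref{slope}, we conclude that $-e(g')\ge c(g'-g_*)$ for all $g'>g_*$.
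\end{proof}

\appendix

\section{Examples for assumption (A4)}\label{app}

\begin{proposition}
Assumptions {\rm(A1)--(A4)} hold in the following cases.
\begin{enumerate}
\item $d=3$ and $q$ is arbitrary. The potential equals $+\infty$ for $|x|\le1$, $-\gamma^3$ for $1<|x|<1/\gamma$, and $0$ otherwise, with $\gamma$ small.
\item $d=2$ and $q\le2$. The potential equals $+\infty$ for $|x|\le a$, $-1$ for $a<|x|<1$, $K$ for $1\le|x|\le2$, and $0$ otherwise, with $a$ small and $K$ large.
\end{enumerate}
\end{proposition}

\begin{proof}
Only (A4) needs a proof. In the first case, Hardy's inequality for $-2\Delta+gv$ gives $g_2\ge1/(2\gamma)$. Now place one particle in the Dirichlet ground state of each unit ball centred at a point of $4\mathbb Z^3$, within a large cube. This gives $e(g)\le\pi^2-cg$ with $c$ independent of $\gamma$. So $g_*$ stays bounded as $\gamma\to0$.

In the second case, fill the lowest $N$ Dirichlet states of a disc of radius $1/2$. By Weyl's law the kinetic energy is $(8/q+o(1))N^2$, and all pair distances are less than $1$. For fixed $N$, this state is an $H^1$ limit of states vanishing near the sets $x_i=x_j$. Hence $g_*\le17/q$ for small $a$ and any $K$.

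Consider now $-2\Delta+g(K\one_{|x|\ge1}-\one_{|x|<1})$ on the disc of radius $2$, with Neumann conditions. As $K\to\infty$, its lowest eigenvalue tends to $2j_{0,1}^2-g$, and its lowest odd eigenvalue tends to $2j_{1,1}^2-g$. Here $j_{k,1}$ is the first positive zero of the Bessel function $J_k$. Since $2j_{0,1}^2>11$ and $2j_{1,1}^2>22$, we get $g_2\ge22/q$ for large $K$.
\end{proof}

\end{document}
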